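\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Extending finite group actions via the conformal boundary]
{Extending finite group actions on surfaces via the conformal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act on a compact connected surface embedded in a closed oriented 3-manifold $M$ with no nonseparating torus. Ni, Wang and Wang proved that if each element extends over $M$, then the whole action extends over a manifold obtained from $M$ by pinching submanifolds to balls and solid tori. We give a shorter proof. One hyperbolic structure with invariant conformal boundary replaces the compression bodies, the annulus decomposition and the $I$-bundles of the original argument.
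\end{abstract}

\maketitle

\section{Introduction}

Manifolds, embeddings and actions are smooth. We write $Aut(\cdot)$ for the group of orientation-preserving diffeomorphisms, and $\Sigma_g$ for the closed connected oriented surface of genus $g$.

Let $M$ be a closed connected oriented 3-manifold. Following \cite{NWW}, we call $h\in Aut(\Sigma_g)$ {\it extendable} over $M$ with respect to an embedding $e:\Sigma_g\to M$ if $f_h\circ e=e\circ h$ for some $f_h\in Aut(M)$. A subgroup $G$ of $Aut(\Sigma_g)$ is {\it extendable} over $M$ if, for some $e$, the maps $f_h$ can be chosen so that $h\mapsto f_h$ is a homomorphism on $G$. Such a homomorphism is necessarily injective.

\begin{question}\label{qes:main}
Suppose that all elements of a finite group $G$ are extendable with respect to the same embedding. Is $G$ itself extendable?
\end{question}

Ni, Wang and Wang gave the following answers.

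\begin{theorem}[\cite{NWW}]\label{thm:homology}
Let $M$ be an integer homology 3-sphere and let $G<Aut(\Sigma_g)$ be finite. If all elements of $G$ are extendable over $M$ with respect to one embedding, then $G$ is extendable over an integer homology 3-sphere $M'$ which admits a degree one map $M\to M'$.
\end{theorem}

\begin{theorem}[\cite{NWW}]\label{thm:sphere}
For a finite group $G<Aut(\Sigma_g)$, extendability over $S^3$ is equivalent to the extendability of all its elements over $S^3$ with respect to one embedding.
\end{theorem}

Both follow from the main theorem of \cite{NWW}, stated below as Theorem~\ref{thm:main}, which only requires that every torus in $M$ separate. Our aim is a simpler proof of that theorem.

The proof in \cite{NWW} cuts the complement of the surface along spheres, disks, annuli and tori. It extends the action over a compression body by an induction on shortest meridians, over $I$-bundles by Teichm\"uller maps, and over the hyperbolic pieces by the theorems of Mostow and Waldhausen. These extensions must then be made to agree where the pieces meet.

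We do not cut along disks or annuli. For $g\geq2$, a piece of the torus decomposition adjacent to the surface has a geometrically finite hyperbolic structure, whatever disks and annuli it contains, and its conformal boundary can be prescribed. We prescribe a $G$-invariant one. Then each $h\in G$ extends to exactly one isometry, and uniqueness gives the group law. The isometry is equal to $h$ on the surface, not merely isotopic to it, so there is nothing to adjust.

Like the original proof, ours relies on Thurston's hyperbolization theorem. The main quoted results are listed as Theorems~\ref{thm:dec}--\ref{thm:qc}. They are classical, and none concerns finite group actions. No lemma of \cite{NWW} is assumed.

Section~\ref{sec:pinch} contains the definitions needed for Theorem~\ref{thm:main} and reduces the two theorems above to it. Section~\ref{sec:extend} proves it, together with its version for arbitrary compact connected submanifolds. We close the introduction with the sources of the ideas and some related work.

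1. The outer steps are those of \cite{NWW}: discard connected summands, keep the pieces adjacent to the surface, and refill their boundary tori. This scheme goes back to Flapan's work on spatial graphs \cite{Fl}; see also \cite{FY}. The compression body and $I$-bundle arguments that we avoid originate in Bonahon's paper \cite{Bo1}.

2. The rigidity we use is a case of Marden's isomorphism theorem \cite{Ma}. We include its short proof, which follows the first step of Mostow's argument \cite{Mos}. Obtaining isometries from an invariant conformal boundary is a known device. It is standard for handlebodies and Schottky groups (see \cite{Hi}), and Pardon \cite[Section~2]{Pa} uses Marden's rigidity to turn coherent homotopy actions on 3-manifolds into genuine ones. Our contribution is the observation that it replaces the whole middle part of the proof in \cite{NWW}.

3. The cyclic actions extendable over $S^3$ are classified in \cite{NWW} by a separate argument, and in \cite{WW} with orientation reversal allowed. We do not revisit that classification.

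\section{Pinching and the relation ``$\succeq$''}\label{sec:pinch}

In this section we recall two notions from \cite{NWW} and prove the elementary facts about them that we need. Let $\mathcal M$ be the class of closed connected oriented 3-manifolds.

Let $P$ be a compact connected 3-dimensional submanifold of $M\in\mathcal M$. If $\partial P$ is a torus, then by Poincar\'e duality the kernel of $H_1(\partial P;\mathbb Q)\to H_1(P;\mathbb Q)$ has dimension one. It is spanned by a simple closed curve, unique up to isotopy and orientation, which we call the {\it slope} of $P$. To {\it pinch} $P$ is to replace it by a solid torus having this slope as meridian. If $\partial P$ is a sphere, to pinch $P$ is to replace it by a ball.

\begin{definition}
For $M,M'\in\mathcal M$, write $M\succeq M'$ if $M'$ results from $M$ by a finite, possibly empty, sequence of pinches of submanifolds bounded by tori. Call $M$ {\it $\Sigma_1$-splittable} if every embedded torus separates it.
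\end{definition}

Allowing spheres changes neither notion. If $\partial P$ is a sphere, attach a small trivial 1-handle to $P$. The slope of the resulting manifold is the meridian of the handle, so pinching it has the same effect as pinching $P$. Likewise, adding a small handle to a nonseparating sphere gives a nonseparating torus.

\begin{lemma}\label{lem:tree}
Let $\cF$ be a finite disjoint union of spheres and tori in a $\Sigma_1$-splittable $M\in\mathcal M$, and let $C$ be the closure of a component of $M-\cF$. Then each component of $\overline{M-C}$ is bounded by a single sphere or torus, and pinching all these components gives a manifold $M'$ with $M\succeq M'$.
\end{lemma}

\begin{proof}
Every component of $\cF$ separates $M$, so the graph dual to $\cF$ is a tree. Each branch at the vertex $C$ is joined to it by one edge. The slope of a component of $\overline{M-C}$ depends only on that component, so we may pinch them one at a time.
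\end{proof}

\begin{proposition}\label{pro:homology}
Let $M$ be an integer homology 3-sphere. Then $M$ is $\Sigma_1$-splittable. If $M\succeq M'$, then $M'$ is an integer homology 3-sphere and there is a degree one map $M\to M'$. If moreover $M=S^3$, then $M'=S^3$.
\end{proposition}

\begin{proof}
A nonseparating torus would be nonzero in $H_2(M)$. For the rest, it suffices to consider one pinch, of $P$ with slope $c$. Put $Q=\overline{M-P}$. The Mayer--Vietoris sequence gives $H_1(\partial P)\cong H_1(P)\oplus H_1(Q)$. Both summands have positive rank, so both are $\mathbb Z$, and the slopes of $P$ and $Q$ form a basis of $H_1(\partial P)$.

Identify $\partial P$ with $\partial D^2\times S^1$ so that $c$ is the meridian. The projection $\partial P\to S^1$ extends over $P$, because on homology it factors through $H_1(\partial P)/\langle c\rangle=H_1(P)$. The projection $\partial P\to D^2$ extends because $D^2$ is contractible. With the identity on $Q$, these give a degree one map $M\to M'$. Such a map is onto on $H_1$, so $H_1(M')=0$.

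If $M=S^3$, then $P$ or $Q$ is a solid torus by Alexander's theorem. In the first case the pinch changes nothing. In the second, $M'$ is a union of two solid tori whose meridians form a basis of $H_1(\partial P)$, so $M'=S^3$.
\end{proof}

\section{Extension of finite group actions}\label{sec:extend}

We now prove the main theorem. Theorems~\ref{thm:homology} and~\ref{thm:sphere} follow from it and Proposition~\ref{pro:homology}.

\begin{theorem}[{\cite[Theorem~3.1]{NWW}}]\label{thm:main}
Let $M\in\mathcal M$ be $\Sigma_1$-splittable and let $G<Aut(\Sigma_g)$ be finite. If all elements of $G$ are extendable over $M$ with respect to one embedding $e:\Sigma_g\to M$, then $G$ is extendable over some $M'\in\mathcal M$ with $M\succeq M'$.
\end{theorem}

We first fix some terms and list the quoted results. A 3-manifold is {\it atoroidal} if every incompressible torus in it is boundary parallel. Conformal, quasiconformal and M\"obius maps may reverse orientation, and M\"obius maps act on the closed ball $\HH^3\cup S^2$.

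Let $\Gamma$ be a torsion-free, geometrically finite Kleinian group without rank one cusps, with domain of discontinuity $\Omega\neq\emptyset$. For each cusp, remove from $(\HH^3\cup\Omega)/\Gamma$ the open horoball neighborhood bounded by a torus of area $\varepsilon$. For small $\varepsilon$ this leaves a compact manifold $Z_\Gamma$, bounded by these tori and the {\it conformal boundary} $\Omega/\Gamma$. Only finitely many groups will occur, and we use the same $\varepsilon$ for all of them. A M\"obius map conjugating $\Gamma$ to $\Gamma'$ then induces a diffeomorphism $Z_\Gamma\to Z_{\Gamma'}$, which we call an {\it isometry}.

\begin{theorem}[Kneser; Jaco--Shalen, Johannson]\label{thm:dec}
Let $X$ be a compact orientable 3-manifold, whose boundary may be compressible.

(a) There is a finite system of disjoint spheres in the interior of $X$ such that cutting along it and capping with balls leaves irreducible manifolds.

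(b) If $X$ is irreducible, there is a finite system of disjoint incompressible tori in its interior which cuts it into irreducible pieces, each atoroidal or Seifert fibered. A minimal such system is unique up to isotopy.
\end{theorem}

See \cite[Section~3]{Bo2}, or \cite[Theorems~1.5 and~1.9]{Ha}.

\begin{theorem}[Thurston; Ahlfors--Bers, Marden]\label{thm:hyp}
Let $Z$ be a compact connected oriented irreducible atoroidal 3-manifold. Suppose that the union $F$ of its boundary components of genus at least two is nonempty; $F$ may be compressible. Then for every conformal structure on $F$ there are a group $\Gamma$ as above and a diffeomorphism $Z\to Z_\Gamma$ which maps $F$ conformally onto $\Omega/\Gamma$.
\end{theorem}

Thurston's theorem \cite{Th,Mor} provides one such group. (It is often stated with the homotopy version of atoroidality, which holds by the torus theorem since $Z$ is not Seifert fibered.) Quasiconformal deformation then realizes every conformal structure on $F$ \cite{AB,Ma}. Both steps are presented in \cite[Chapter~7]{CM}.

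\begin{theorem}\label{thm:qc}
(a) A bi-Lipschitz homeomorphism of $\HH^3$ extends continuously to $\HH^3\cup S^2$, and its boundary map is a quasiconformal homeomorphism \cite{Mos}.

(b) If $\Gamma$ is geometrically finite and $\Omega\neq\emptyset$, then $S^2-\Omega$ has area zero \cite{Ah1}.

(c) A quasiconformal homeomorphism of $S^2$ which is conformal almost everywhere is a M\"obius map \cite{Ah2}.
\end{theorem}

The key step is the following proposition.

\begin{proposition}\label{pro:core}
Let $Z$ be a finite disjoint union of manifolds as in Theorem~\ref{thm:hyp}, and let $F$ be the union of its boundary components of genus at least two. Let a finite group $G$ act on $F$, and suppose that each $h\in G$ extends to a diffeomorphism $f_h$ of $Z$. Then the action extends to an action $\phi$ on $Z$ such that $\phi(h)$ and $f_h$ induce the same map on $H_1(\partial Z)$.
\end{proposition}

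\begin{proof}
Average a Riemannian metric on $F$ to get a $G$-invariant conformal structure. Using this structure in Theorem~\ref{thm:hyp}, identify each component of $Z$ with some $Z_\Gamma$. Fix $h\in G$ and a component $Z_\Gamma$, and let $f:Z_\Gamma\to Z_{\Gamma'}$ be the restriction of $f_h$. It is conformal on $\Omega/\Gamma$.

We claim that $f$ is bi-Lipschitz for the hyperbolic metrics. Near a point of $F$ and its image, use upper half-space coordinates, in which the metric is $|dx|/x_3$. Since $f=(f_1,f_2,f_3)$ is a diffeomorphism up to the boundary, the Euclidean norms of $df^{\pm1}$ and the ratios $(f_3/x_3)^{\pm1}$ are locally bounded. So the hyperbolic norms of $df^{\pm1}$ are locally bounded, and the claim follows from compactness of $Z_\Gamma$. Each removed cusp has the form $T\times(0,\infty)$ with metric $e^{-2t}ds_T^2+dt^2$. We extend $f$ over it by $f|_T\times\mathrm{id}$, which is again bi-Lipschitz.

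Lift the extended map to $\tilde f:\HH^3\cup\Omega\to\HH^3\cup\Omega'$. By Theorem~\ref{thm:qc}(a), $\tilde f|_{\HH^3}$ has a quasiconformal boundary map $A$. By continuity $A=\tilde f$ on $\Omega$, so $A$ is conformal there. By (b) and (c), $A$ is a M\"obius map. For $\gamma\in\Gamma$, the M\"obius maps $A\gamma A^{-1}$ and $\tilde f\gamma\tilde f^{-1}\in\Gamma'$ agree on $\Omega'$, hence
\begin{equation}\label{eq:conj}
A\gamma A^{-1}=\tilde f\gamma\tilde f^{-1}.
\end{equation}
Thus $A$ induces an isometry $Z_\Gamma\to Z_{\Gamma'}$ equal to $h$ on $\Omega/\Gamma$. Doing this for every component gives an isometry $\phi(h)$ of $Z$ extending $h$.

Two isometries which agree on $\Omega/\Gamma$ have lifts which agree on an open subset of $S^2$, so they are equal. Therefore $\phi(h_1h_2)=\phi(h_1)\phi(h_2)$, and $\phi$ is an action.

It remains to compare $\phi(h)$ and $f_h$ on a torus $T\subset\partial Z_\Gamma$. Let $B$ be a horoball covering its cusp, with stabilizer $\Pi=\pi_1(T)$. Both $A(B)$ and $\tilde f(B)$ are horoballs covering removed cusps. By \eqref{eq:conj} they have the same stabilizer, hence the same center, so they coincide. Thus $\phi(h)(T)=f_h(T)$, and \eqref{eq:conj} for $\gamma\in\Pi$ says that the two maps agree on $H_1(T)$.
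\end{proof}

Two elementary lemmas deal with the rest of $M$. The first is proved by the usual argument for uniqueness of prime decompositions; compare \cite{Mi} and \cite[Appendix~A]{Bo1}.

\begin{lemma}\label{lem:spheres}
Let $M\in\mathcal M$ be $\Sigma_1$-splittable and let $N\subset M$ be a compact connected 3-dimensional submanifold. There is a $\Sigma_1$-splittable $M_1\supset N$ with $M\succeq M_1$ such that $M_1-N$ is irreducible, and such that every diffeomorphism $f$ of $M$ preserving $N$ agrees on $N$ with a diffeomorphism of $M_1$.
\end{lemma}

\begin{proof}
Given a finite system $\cS$ of disjoint spheres in $M-N$, cut along it, cap with balls, and let $M_\cS$ be the component containing $N$. Then $M\succeq M_\cS$ by Lemma~\ref{lem:tree}. Also $M_\cS$ is $\Sigma_1$-splittable, since a torus and a loop crossing it once could be pushed off the caps into $M$. Call $\cS$ {\it complete} if $M_\cS-N$ is irreducible. Complete systems exist by Theorem~\ref{thm:dec}(a).

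Write $\cong$ for a diffeomorphism which is the identity on $N$. If a further sphere $S$ misses $M_\cS$ or bounds a ball in $M_\cS-N$, then
\begin{equation}\label{eq:add}
M_{\cS\cup S}\cong M_\cS,
\end{equation}
because at most one ball is replaced by another. In particular, enlarging a complete system does not change $M_\cS$.

We show that $M_\cS\cong M_{\cS'}$ for any two complete systems. Make them transverse and use induction on the number of intersection circles. If there are none, compare both with $M_{\cS\cup\cS'}$. Otherwise, take an innermost disk $D\subset\cS'$, with $D\cap\cS=\partial D$ lying on a sphere $S$ of $\cS$. Push a copy of $S$ slightly to the side of $D$ and compress it along $D$, obtaining spheres $S_1,S_2$. Let $\cS^*$ be $\cS$ with $S$ replaced by $S_1\cup S_2$. The spheres $S,S_1,S_2$ cobound a thrice-punctured $S^3$, which becomes a ball bounded by $S$ once $S_1$ and $S_2$ are capped. So \eqref{eq:add} gives
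\[
M_{\cS^*}\cong M_{\cS\cup S_1\cup S_2}\cong M_\cS .
\]
Hence $\cS^*$ is complete, and it meets $\cS'$ in fewer circles. This finishes the induction.

Put $M_1=M_\cS$ for a complete $\cS$. Since diffeomorphisms of $S^2$ extend over the ball, $f$ induces a diffeomorphism $M_\cS\to M_{f(\cS)}$. So $f(\cS)$ is complete, and we compose with $M_{f(\cS)}\cong M_\cS$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let a finite group act on a finite disjoint union of spheres and tori, preserving a collection of slopes, one on each torus. Then the spheres can be filled with balls, and the tori with solid tori having these slopes as meridians, so that the action extends.
\end{lemma}

\begin{proof}
Choose an invariant conformal structure and uniformize. The group acts between the spheres by M\"obius maps, which extend canonically over the balls. It acts between the tori by affine maps. Identify each torus affinely with $S^1\times S^1\subset\mathbb C^2$ so that its slope is $S^1\times\{1\}$. The maps then have the form
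\[
(z,w)\mapsto(az^{\pm1}w^k,\,bw^{\pm1}),\qquad |a|=|b|=1,\quad k\in\mathbb Z.
\]
The same formula, with $z^{-1}$ read as $\bar z$, defines a diffeomorphism of $D^2\times S^1$. Both kinds of extension respect composition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\Sigma_g\times[-1,1]$ be a product neighborhood of $e(\Sigma_g)$, and let $h\in G$ act on it by $h\times\mathrm{id}$. An extension $f_h$ preserves the orientations of $M$ and $\Sigma_g$, so it preserves the sides of the surface. By uniqueness of tubular neighborhoods, we can isotope it to equal $h\times\mathrm{id}$ on $N$. The construction below uses only the following.

\begin{quote}
$(*)$ The finite group $G$ acts on a compact connected 3-dimensional submanifold $N$ of $M$, and each $h\in G$ extends to a diffeomorphism $f_h$ of $M$.
\end{quote}

By Lemma~\ref{lem:spheres} and transitivity of $\succeq$, we may assume that $\overline{M-N}$ is irreducible. Let $\cT$ be its minimal torus system, given by Theorem~\ref{thm:dec}(b). Since $\cT$ is unique up to isotopy, we can isotope each $f_h$, without changing it on $N$, so that it preserves $\cT$.

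Let $F$ be the union of the components of $\partial N$ of genus at least two, and let $Z$ be the union of the pieces that meet $F$. (For $g\leq1$ both are empty.) These pieces are not Seifert fibered, so they are atoroidal. Apply Lemma~\ref{lem:tree} to $\cF=\cT\cup(\partial N-F)$ and the component of $M-\cF$ containing the interior of $N$. Its closure is $C=N\cup_FZ$. Pinching the components of $\overline{M-C}$ gives
\[
M'=N\cup Z\cup V,\qquad M\succeq M',
\]
where $V$ is a union of balls and solid tori.

Each $f_h$ preserves $Z$ and $C$. By Proposition~\ref{pro:core}, the action on $N$ extends over $Z$, and each $h$ then acts on $H_1(\partial C)$ as $f_h$ does. Being a diffeomorphism of $M$, the map $f_h$ permutes the components of $\overline{M-C}$ together with their slopes. So the action on $\partial C$ preserves these slopes, and it extends over $V$ by Lemma~\ref{lem:fill}.

Glue $N$, $Z$ and $V$ using invariant collars. This makes the action smooth, and the choice of collars does not affect the diffeomorphism type of $M'$. Finally, the action on $N$ is faithful and preserves orientation, so the same holds on the connected manifold $M'$.
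\end{proof}

The argument also gives the generalization in \cite{NWW} to other submanifolds, including surfaces which have boundary or are nonorientable.

\begin{theorem}\label{thm:compact}
Let $K$ be a compact connected manifold embedded in a $\Sigma_1$-splittable $M\in\mathcal M$. Let $G$ be a finite group of diffeomorphisms of $K$, each the restriction of some $f_h\in Aut(M)$. Then $K$ embeds in some $M'$ with $M\succeq M'$ so that the action extends to a monomorphism $G\to Aut(M')$.
\end{theorem}

\begin{proof}
If $\dim K=3$, then $(*)$ holds with $N=K$.

If $\dim K=2$, give the normal line bundle of $K$ a metric. Each $h$ has exactly one lift to an isometric bundle map preserving the orientation of the total space, namely the normalized derivative of $f_h$. By uniqueness these lifts form an action. If $\partial K\neq\emptyset$, delete an invariant open collar. This leaves an equivariantly diffeomorphic copy of $K$ in the interior of the original. Let $N$ be a small invariant compact connected 3-dimensional neighborhood of this surface in the normal bundle, embedded in $M$ by a tubular neighborhood. By uniqueness of tubular neighborhoods, $f_h$ can be isotoped to agree with the lift of $h$ on $N$. So $(*)$ holds, and the action on $N$ preserves orientation.

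If $\dim K\leq1$, the action is conjugate to an orthogonal one on a point, an interval or a circle. It therefore extends to an action by rotations on $S^3$. Pinching the complement of a ball shows that $M\succeq S^3$.
\end{proof}

\begin{remark}
The construction from $(*)$ never assumes that $f_h$ preserves orientation. In general, $h$ reverses the orientation of $M'$ exactly when $f_h$ reverses that of $M$, since the two agree on $N$. Also, the spheres, tori and slopes were chosen without reference to $G$. Hence in Theorem~\ref{thm:main} one manifold $M'$, depending only on $M$ and $e$, serves for all the groups $G$.
\end{remark}

\end{document}
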